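\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp gradient estimates and radial symmetry]{Sharp gradient estimates and radial symmetry for elliptic equations with gradient-dependent absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the gradient estimate of Ching and C\^irstea for the positive solutions of
\[
\dv\left(|x|^{\sigma}|\nabla u|^{p-2}\nabla u\right)=|x|^{-\tau}u^q|\nabla u|^m\quad\text{in }\Omega\setminus\{0\}.
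\]
We assume only that $p>1$, $m,q\geq0$ and $m+q>p-1$, while $\sigma,\tau\in\R$ are arbitrary. When $\Omega=\R^N$, we prove that every positive solution is radial and that its gradient is dominated pointwise by that of the explicit power solution. If there is no power solution, then every positive solution is constant. In a general domain, the same constant is valid uniformly as $x\to0$, provided that $q>0$ or $m+\sigma+\tau<p$. Explicit examples show that this proviso cannot be removed.
\end{abstract}

\maketitle

\section{Introduction and main results}

A universal gradient bound says how fast a solution of a nonlinear elliptic equation can vary near a singularity, whatever its boundary values. The exponent in such a bound is usually dictated by scaling. The best constant carries more information: it identifies the extremal solutions, and its vanishing is a Liouville theorem.

In this paper we find the best constant for the equation
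\begin{equation}\label{eq}
\dv\left(|x|^{\sigma}|\nabla u|^{p-2}\nabla u\right)=|x|^{-\tau}u^q|\nabla u|^m\quad\text{in }\Omega^*:=\Omega\setminus\{0\},
\end{equation}
where $\Omega\subseteq\R^N$ is a domain, $0\in\Omega$ and $N\geq2$. Our standing hypothesis is
\begin{equation}\label{hyp}
p>1,\qquad m,q\geq0,\qquad k:=m+q-p+1>0,\qquad\sigma,\tau\in\R.
\end{equation}
A solution is a function $u\in C^1(\Omega^*)$ that satisfies \eqref{eq} in the sense of distributions, with the convention $|\nabla u|^0=1$. We set
\begin{equation}\label{exps}
\ell:=q+1-\sigma-\tau,\qquad\vartheta:=\frac{\ell}{k}-1=\frac{p-m-\sigma-\tau}{k},\qquad\mu:=\frac{N+\sigma-p}{p-1}.
\end{equation}

Ching and C\^irstea \cite[Theorem 1.1]{CC2} proved that $|\nabla u(x)|\leq C|x|^{-\ell/k}$ for the positive $C^2$ solutions of \eqref{eq}, with an unspecified constant $C$, under the additional conditions $p\leq N+\sigma$ and $\ell>0$. We remove these conditions and replace $C$ by
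\begin{equation}\label{Cstar}
C_*:=\begin{cases}\big[(p-1)\,|\vartheta|^q\,|\vartheta-\mu|\big]^{1/k}&\text{if }\vartheta(\vartheta-\mu)>0,\\ 0&\text{if }\vartheta(\vartheta-\mu)\leq0.\end{cases}
\end{equation}
No smaller constant is possible, because for $C_*>0$ the function
\[
U_*(x):=\frac{C_*}{|\vartheta|}\,|x|^{-\vartheta}
\]
solves \eqref{eq} and satisfies $|\nabla U_*(x)|=C_*|x|^{-\ell/k}$.

Our first result concerns the punctured space and holds in the entire range \eqref{hyp}.

\begin{theorem}\label{global}
Let \eqref{hyp} hold. Every positive solution $u$ of \eqref{eq} in $\R^N\setminus\{0\}$ is radially symmetric and satisfies
\begin{equation}\label{sharp}
|\nabla u(x)|\leq C_*|x|^{-\ell/k}\quad\text{for all }x\neq0.
\end{equation}
In particular, non-constant positive solutions exist if and only if $\vartheta(\vartheta-\mu)>0$. In that case we also have
\begin{equation}\label{sharplog}
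|\nabla u(x)|\leq|\vartheta|\,\frac{u(x)}{|x|}\quad\text{for all }x\neq0.
\end{equation}
Equality in \eqref{sharplog} at one point forces $u\equiv U_*$. Equality in \eqref{sharp} at one point forces $u\equiv U_*$ if $q>0$, and $u\equiv U_*+a$ for a constant $a\geq0$ if $q=0$.
\end{theorem}

In a general domain the estimate takes the following form.

\begin{theorem}\label{local}
Let \eqref{hyp} hold. There is a bounded non-decreasing function $\omega:(0,1]\to[0,\infty)$, depending only on $m,N,p,q,\sigma,\tau$, such that
\begin{equation}\label{loc}
|\nabla u(x)|\leq\big(C_*+\omega(|x|/r_0)\big)\,|x|^{-\ell/k}\quad\text{for all }0<|x|\leq r_0
\end{equation}
whenever $u$ is a positive solution of \eqref{eq} and $\overline{B_{2r_0}(0)}\subset\Omega$. If $q>0$ or $\vartheta>0$, then
\begin{equation}\label{om}
\lim_{\rho\to0^+}\omega(\rho)=0.
\end{equation}
\end{theorem}

The next theorem shows that a given solution either attains the bound asymptotically or is of lower order.

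\begin{theorem}\label{class}
Let \eqref{hyp} hold, with $q>0$ or $\vartheta>0$, and let $u$ be a positive solution of \eqref{eq}. As $x\to0$, exactly one of the following occurs.
\begin{itemize}
\item[(a)] $C_*>0$, $u/U_*\to1$ and $|x|^{\ell/k}|\nabla u|\to C_*$.
\item[(b)] $|x|^{\ell/k}|\nabla u|\to0$ and $|x||\nabla u|/u\to|\mu|\neq0$. Moreover, either $\vartheta>\mu$ and $|x|^\mu u$ has a finite positive limit, or $\vartheta=\mu<0$ and
\[
|x|^{\mu}\big(\log(1/|x|)\big)^{1/k}\,u\to\big[(p-1)|\mu|^{p-1-m}/k\big]^{1/k}.
\]
\item[(c)] $|x|^{\ell/k}|\nabla u|\to0$ and $|x||\nabla u|/u\to0$.
\end{itemize}
\end{theorem}

The case $q=0$, $\vartheta\leq0$ is different. Constants can then be added to $u$, and positivity is lost when we rescale about the origin. In this case \eqref{om} can fail even when $p<N+\sigma$ and $C_*>0$. For example, take $N=13$ and
\begin{equation}\label{ex}
u=1+\tfrac32\left(x_1^2+\dots+x_{12}^2\right)-\tfrac92x_{13}^2.
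\end{equation}
Then $|x|^2\Delta u-6\,x\cdot\nabla u=|\nabla u|^2$, that is, $\dv(|x|^{-6}\nabla u)=|x|^{-8}|\nabla u|^2$, and $u>0$ near $0$. Here $\ell/k=-1$, $\vartheta=-2$, $\mu=5$ and $C_*=7$, but $|\nabla u|=9|x|$ on the $x_{13}$-axis. Nevertheless, we have the following result.

\begin{proposition}\label{rest}
Let \eqref{hyp} hold with $q=0$ and $\vartheta\leq0$. Set $\beta:=-\vartheta$ and $b:=(p-1)(\mu-\vartheta)$. Then \eqref{loc} and \eqref{om} hold in each of the cases
\[
\text{\rm(i)}\ \ \vartheta=0\leq\mu;\qquad\qquad\text{\rm(ii)}\ \ \vartheta<0\ \text{ and }\ \frac{(N-1)\beta}{2}\leq b\leq2\beta+\frac{2(N-2)}{\beta}.
\]
They cannot both hold if $\mu<\vartheta$.
\end{proposition}

If $\sigma=0$, $p\leq N$ and $0<\beta\leq1$, then $(N-1)\beta\leq b\leq N-1$, so (ii) is satisfied when $N\geq3$. Hence, for $\sigma=0$ and $N\geq3$, the sharp local estimate holds in the whole range of \cite{CC2}. When $q=0$, $\vartheta<0$ and (ii) fails, we do not determine the best local constant.

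\medskip
We now compare these results with earlier work. For $q=0$, gradient bounds were obtained through Bernstein's method by Lions \cite{Lions} for $\Delta u=|\nabla u|^m$, by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} for the $p$-Laplacian, and by Nguyen \cite{Nguyen} for the Laplacian with a weighted gradient term. The factor $u^q$ was handled in \cite{CC2} by first estimating $\nabla\log u$. Our Lemma~\ref{bern} follows that two-step scheme. The main novelty lies in what comes after it.

Symmetry and classification of singular solutions are known in several special cases. For $m=\sigma=\tau=0$, we refer to Friedman and V\'eron \cite{FV}. For $m=0$, see also \cite{ChC} for isolated singularities with weights, and \cite{CF1} for global solutions when $p=2$. The case $q=\sigma=\tau=0$, $p\leq N$ is studied in \cite{BGV}. Closest to Theorems~\ref{global} and~\ref{class} is \cite{CC1}, which gives a complete classification, including radial symmetry, for $p=2$, $\sigma=\tau=0$ and $0<m<2$. For $p=2$ and arbitrary $m>0$, with weights and a Hardy potential, C\^irstea and F\u arc\u a\c seanu \cite{CF2} have recently constructed \emph{radial} solutions with refined asymptotics, and they announce a sequel showing that their list of profiles is exhaustive. Bidaut-V\'eron \cite{BV} asked whether the positive solutions of $-\Delta_pw=w^q|\nabla w|^m$ in $\R^N\setminus\{0\}$ are radial when $m>p$, noting that this was open even for $q=0$. Corollary~\ref{HJ} settles the case $q=0$.

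We next outline the proofs. We regard $\R^N\setminus\{0\}$ as a cylinder and study $h=X\log u$, where $X$ generates a rotation. The function $h$ is bounded, and it solves a linear equation whose zero-order coefficient has the favourable sign because $k>0$. After translating along the cylinder and passing to a limit, we may assume that $h$ attains its supremum. If this supremum is positive, then $\nabla u\neq0$ wherever it is attained. The strong maximum principle therefore applies, in spite of the degeneracy of the operator and without any restriction on $m$. This yields radial symmetry. For radial solutions, the quantities $|x|^\vartheta u$ and $|x|^{\ell/k}|\nabla u|$ solve a cooperative planar system, from which we read off $C_*$. Theorems~\ref{local} and~\ref{class} then follow by rescaling.

Two ideas in this scheme are borrowed. Filippucci, Pucci and Souplet \cite{FPS} used translations, compactness and the maximum principle to prove one-dimensional symmetry for $-\Delta u=|\nabla u|^m$ in a half-space, and deduced a boundary gradient estimate with the optimal constant. Rotational derivatives were used to prove symmetry of large solutions by Porretta and V\'eron \cite{PV}.

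\medskip
{\bf Structure of the paper.} Section~\ref{s2} contains the proofs of the results above, followed by two applications and a remark on the optimality of \eqref{hyp}. The computations behind the Bernstein estimate, the analysis of radial solutions and a lower bound needed for $q=0$ are deferred to Section~\ref{s3}.

\section{Proof of the main results}\label{s2}

We assume \eqref{hyp} throughout. Constants denoted by $C$ depend only on $m,N,p,q,\sigma,\tau$, unless stated otherwise.

Write $x=e^t\theta$ with $(t,\theta)\in\Cyl:=\R\times\mathbb S^{N-1}$, and give $\Cyl$ the product metric. From now on $D$, $\dv$ and $\Delta$ refer to this metric. Equation \eqref{eq} becomes the case $\lambda=1$ of
\begin{equation}\tag{$E_\lambda$}
\dv\big(e^{(p-1)\mu t}|Du|^{p-2}Du\big)=\lambda\,e^{((p-1)\mu+k\vartheta)t}\,u^q|Du|^m,\qquad\lambda\geq0.
\end{equation}
We put $n:=m-p+1=k-q$ and
\[
s:=e^{\vartheta t}u=|x|^\vartheta u,\qquad Y:=\frac{|Du|}{u}=\frac{|x||\nabla u|}{u},\qquad G:=e^{\vartheta t}|Du|=sY=|x|^{\ell/k}|\nabla u|.
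\]
We use three transformations.
\begin{itemize}
\item The map $u\mapsto e^{\vartheta T}u(t+T,\theta)$ preserves $(E_\lambda)$ and translates $s$, $Y$ and $G$.
\item Multiplying $u$ by $a>0$ changes $\lambda$ into $\lambda a^{-k}$.
\item The reflection $t\mapsto-t$ changes $(\mu,\vartheta)$ into $(-\mu,-\vartheta)$, which does not alter $C_*$.
\end{itemize}
By the first of these, we may always take $r_0=1$, so that $u$ is a solution in $\{t<\log2\}$.

We recall from \cite{DB,Tol} that a bounded weak solution of $\Delta_pu=f\in L^\infty$ in a Euclidean ball satisfies an interior $C^{1,\alpha}$ estimate depending only on $N$, $p$, the ball, $\|u\|_\infty$ and $\|f\|_\infty$. Near a point where $Du\neq0$, equation $(E_\lambda)$ is uniformly elliptic with smooth structure, so $u$ is smooth there by standard regularity theory \cite{GT}. On $\{Du\neq0\}$ we define
\begin{equation}\label{not}
\nu:=\frac{Du}{|Du|},\qquad c:=\langle\nu,\partial_t\rangle,\qquad H:=\dv\nu,\qquad W:=s^qG^n=s^kY^n=G^kY^{-q}.
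\end{equation}
We write $f_\nu:=\langle Df,\nu\rangle$ and $\A f:=\Delta f+(p-2)D^2f(\nu,\nu)$. The eigenvalues of the coefficient matrix of $\A$ are $1$ and $p-1$. On $\{Du\neq0\}$, equation $(E_\lambda)$ takes either of the forms
\begin{equation}\label{nondiv}
\A u+(p-1)\mu u_t=\lambda W|Du|,\qquad H+(p-1)\big[(\log|Du|)_\nu+\mu c\big]=\lambda W.
\end{equation}

\begin{lemma}\label{bern}
For every $d>0$, there is a constant $C$, depending also on $d$ but not on $\lambda$ or $t_0$, such that any positive solution of $(E_\lambda)$ in $\{|t-t_0|<d\}$ satisfies $Y\leq C$ on $\{t=t_0\}$. If $\lambda=1$, then also
\[
G\leq C\quad\text{and}\quad s^qG^k\leq C\quad\text{on }\{t=t_0\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal S:=\{|t-t_0|\leq d/4\}$ and $\eta:=1-16(t-t_0)^2/d^2$. For $\kappa\in\{0,1\}$, set $g:=\log|Du|-\kappa\log u$ and $P:=\lambda W+\kappa Y$. By Lemma~\ref{ineq}, we have
\[
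\A g\geq c_0P^2-C(1+|Dg|^2)\quad\text{on }\{Du\neq0\}.
\]
Let $\alpha\in\{1,k\}$ and $\delta>0$. We claim that
\begin{equation}\label{claim}
P\geq\delta e^{\alpha g}\ \text{ in }\mathcal S\cap\{Du\neq0\}\quad\Longrightarrow\quad\delta e^{\alpha g}\leq C\ \text{ on }\{t=t_0\}.
\end{equation}
Indeed, $\eta e^{\alpha g}$, extended by zero where $Du=0$, is continuous on the compact set $\mathcal S$. At a positive maximum we have $\alpha Dg=-D\log\eta$ and $\alpha\A g\leq-\A\log\eta\leq C\eta^{-2}$. Hence $\delta^2\eta^2e^{2\alpha g}\leq C$ there, which proves \eqref{claim}.

For $\kappa=1$, we have $P\geq Y=e^g$, so $Y\leq C$ on $\{t=t_0\}$. Applying this with $d/2$ in place of $d$, we get $\overline Y:=\max_{\mathcal S}Y\leq C$. We may assume that $\overline Y>0$.

Now let $\lambda=1$ and $\kappa=0$. Then $P=G^kY^{-q}\geq C^{-1}e^{k\vartheta t_0}\,\overline Y^{\,-q}e^{kg}$ in $\mathcal S$, and \eqref{claim} gives
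\begin{equation}\label{GY}
G^k\leq C\,\overline Y^{\,q}\quad\text{on }\{t=t_0\}.
\end{equation}
Thus $G\leq C$ on $\{t=t_0\}$ and, replacing $d$ by $d/2$, on all of $\mathcal S$. Since $|D\log s|\leq Y+|\vartheta|\leq C$ in $\mathcal S$, the values of $s$ in $\mathcal S$ are comparable. So $Y=G/s$ gives $\overline Y\leq C/s(t_0,\theta)$ for every $\theta$. Inserting this in \eqref{GY}, we obtain the last estimate.
\end{proof}

The bound on $Y$ implies that the values of $u$ on a slab of fixed width are comparable. We refer to this as the Harnack inequality.

\begin{lemma}\label{comp}
Let $\lambda\in\{0,1\}$, and let $u_j$ be positive solutions of $(E_\lambda)$ in $\{|t-t_j|<T_j\}$, where $T_j\to\infty$. Suppose that $\lambda s_j(t_j,\theta_j)^k\to\tilde\lambda\in[0,\infty)$. Then, along a subsequence,
\[
\tilde u_j(t,\theta):=\frac{u_j(t+t_j,\theta)}{u_j(t_j,\theta_j)}
\]
converges in $C^1_{\rm loc}(\Cyl)$ to a positive solution of $(E_{\tilde\lambda})$. If $\tilde\lambda>0$, then along the same subsequence $e^{\vartheta t_j}u_j(t+t_j,\theta)$ converges in $C^1_{\rm loc}(\Cyl)$ to a positive solution of $(E_1)$.
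\end{lemma}

\begin{proof}
The function $\tilde u_j$ solves $(E_{\lambda_j})$ with $\lambda_j=\lambda s_j(t_j,\theta_j)^k$, and $\tilde u_j(0,\theta_j)=1$. By Lemma~\ref{bern}, the functions $\tilde u_j$, $1/\tilde u_j$ and $|D\tilde u_j|$ are locally bounded, uniformly in $j$. The same is then true of $\Delta_p\tilde u_j$ in the variable $x$. The $C^{1,\alpha}$ estimate gives a convergent subsequence, and we can pass to the limit in the weak formulation. For the last assertion, multiply by $s_j(t_j,\theta_j)$.
\end{proof}

\begin{lemma}[Radial symmetry]\label{sym}
Let $\lambda\in\{0,1\}$. Every positive solution of $(E_\lambda)$ on $\Cyl$ depends only on $t$.
\end{lemma}

\begin{proof}
Let $X=x_i\partial_{x_l}-x_l\partial_{x_i}$ with $i\neq l$. On $\Cyl$ we have $|X|\leq1$, and the flow of $X$ is a periodic group of isometries preserving $t$. Put $h:=X\log u$, so that $|h|\leq Y\leq C$. It suffices to prove that $h\leq0$, since we may exchange $i$ and $l$.

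Suppose that $M:=\sup_\Cyl h>0$. Choose $(t_j,\theta_j)$ with $h(t_j,\theta_j)\to M$ and $\theta_j\to\theta_\infty$. For large $j$ we have $Y(t_j,\theta_j)\geq M/2$. If $\lambda=1$, then $s=G/Y$ is therefore bounded at these points. For either value of $\lambda$, Lemma~\ref{comp} gives a positive solution $\tilde u$ of some $(E_{\tilde\lambda})$ on $\Cyl$ such that $v:=\log\tilde u$ and $\tilde h:=Xv$ satisfy
\[
\tilde h\leq M\ \text{ on }\Cyl,\qquad\tilde h(0,\theta_\infty)=M.
\]

Consider any point where $\tilde h=M$. Near this point $Dv\neq0$, so $v$ is smooth and, by \eqref{nondiv},
\[
\Delta v+(p-2)\frac{D^2v(Dv,Dv)}{|Dv|^2}+(p-1)\left(|Dv|^2+\mu v_t\right)=\tilde\lambda\,e^{k(v+\vartheta t)}|Dv|^{n+1}.
\]
This equation is invariant under the flow of $X$. Differentiating along the flow, we find that in a small neighbourhood of the point
\[
\A\tilde h+\langle\mathbf b,D\tilde h\rangle=k\tilde\lambda\,e^{k(v+\vartheta t)}|Dv|^{n+1}\,\tilde h\geq0,
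\]
where $\mathbf b$ is a smooth vector field. By Hopf's strong maximum principle, $\tilde h\equiv M$ near the point. The set $\{\tilde h=M\}$ is thus open, closed and non-empty, so it equals $\Cyl$. This is impossible, because $Xv$ has mean zero along every orbit of the flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
By Lemma~\ref{sym}, $u=u(t)$. At points where $u'>0$, the estimates and the equality statements are given by Lemma~\ref{ode}. At points where $u'<0$, we apply the same lemma after the reflection $t\mapsto-t$. At points where $u'=0$, the estimates are trivial, and they are strict if $C_*>0$. Finally, $U_*$ is a non-constant solution when $C_*>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Define $\omega(\rho)$ as the supremum of $\max\{G-C_*,0\}$ over all positive solutions of $(E_1)$ in $\{t<\log2\}$ and all points with $t\leq\log\rho$. Then $\omega$ is non-decreasing, it is bounded by Lemma~\ref{bern}, and \eqref{loc} holds.

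Suppose that \eqref{om} fails. Then there are solutions $u_j$ and points $(t_j,\theta_j)$ such that
\begin{equation}\label{L}
t_j\to-\infty,\qquad\theta_j\to\theta_\infty,\qquad G_j(t_j,\theta_j)\to L:=C_*+\omega(0^+)>C_*.
\end{equation}
If $q>0$, then $s_j(t_j,\theta_j)$ is bounded, since $s^qG^k\leq C$.

If $q=0$ and $\vartheta>0$, we replace $u_j$ by $1+u_j-\inf_{\{t\leq0\}}u_j$. This is a positive solution in $\{t<0\}$ with the same $G_j$. By Lemma~\ref{low}(b), it is at most $C$ on $\{t=0\}$. Integrating $|\partial_tu_j|\leq Ce^{-\vartheta t}$, we find that $s_j\leq C$ for $t\leq0$.

In both cases, $s_j=G_j/Y_j$ is also bounded away from zero at $(t_j,\theta_j)$. Lemma~\ref{comp} now gives a positive solution of $(E_1)$ on $\Cyl$ with $G(0,\theta_\infty)=L>C_*$. This contradicts Theorem~\ref{global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Fix $\theta_0\in\mathbb S^{N-1}$. All limits in $t$ are taken as $t\to-\infty$. We use the following elementary fact. If $f$ is $C^1$ and $\liminf f<a<\limsup f$, then there is a sequence $t_j\to-\infty$ with $f(t_j)=a$ and $f'(t_j)\leq0$, and another such sequence with $f'(t_j)\geq0$.

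\smallskip
{\bf Step 1.} \emph{Either {\rm(a)} holds or $G\to0$ uniformly in $\theta$.}

If $C_*=0$, this follows from Theorem~\ref{local}. Let $C_*>0$ and $\bar s(t):=s(t,\theta_0)$. Suppose that $t_j\to-\infty$ and $\bar s(t_j)\to a\in(0,\infty)$, where $a\neq C_*/|\vartheta|$. By Lemma~\ref{comp}, every subsequence of $e^{\vartheta t_j}u(t+t_j,\theta)$ has a further subsequence converging to a positive solution of $(E_1)$ on $\Cyl$. This limit differs from $U_*$, so it satisfies $Y<|\vartheta|$ by Theorem~\ref{global}. Since $\partial_t\log s=\vartheta+u_t/u$, it follows that $\vartheta\,\bar s'(t_j)>0$ for large $j$. By the fact above, $\bar s$ has a limit $a_0\in[0,\infty]$.

If $a_0=0$, then $G=sY\to0$ by the Harnack inequality. If $a_0=\infty$, then $q>0$, because for $\vartheta>0$ the bound $|u_t|\leq Ce^{-\vartheta t}$ implies that $s$ is bounded. Hence $G^k\leq Cs^{-q}\to0$. If $0<a_0<\infty$, then every limit of the rescaled functions is radial with $s\equiv a_0$. It has $Y\equiv|\vartheta|$ and so equals $U_*$. As the convergence is in $C^1_{\rm loc}$, we obtain (a).

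\smallskip
{\bf Step 2.} \emph{If $G\to0$, then either $Y\to0$, or else $\mu\neq0$, $s\to0$ and $D\log u\to-\mu\,\partial_t$, uniformly in $\theta$.}

Call a sequence $t_j\to-\infty$ \emph{active} if the maximum of $Y$ over $\{t_j\leq t\leq t_j+1\}$ stays bounded away from zero. Along an active sequence, $\bar s(t_j)\to0$ by $s=G/Y$ and the Harnack inequality. By Lemmas~\ref{comp} and~\ref{sym}, a subsequence of $u(t+t_j,\theta)/u(t_j,\theta_0)$ converges to a positive non-constant solution $\tilde u(t)$ of $(E_0)$ on $\R$. Since $\tilde u'$ is a multiple of $e^{-\mu t}$, positivity forces
\[
\mu\neq0,\qquad\tilde u=a_1+a_2e^{-\mu t},\qquad a_1\geq0,\quad a_2>0.
\]
Thus $\log\tilde u$ is strictly monotone. It is strictly convex if $a_1>0$, and it equals $-\mu t$ if $a_1=0$.

Consider the bounded function $f(t):=\log u(t+1,\theta_0)-\log u(t,\theta_0)$. If $f(t_j)\to a\neq0$, then $(t_j)$ is active. If moreover $a\neq-\mu$, then $a_1>0$ for each limit $\tilde u$, so $f'(t_j)>0$ for large $j$. Hence $f$ has a limit $f_0$, and every $\tilde u$ as above satisfies $\log\tilde u(t+1)-\log\tilde u(t)\equiv f_0$.

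If $f_0=0$, this contradicts strict monotonicity. There is then no active sequence, so $Y\to0$ and (c) holds. If $f_0\neq0$, then all sequences are active and every limit has $a_1=0$. This gives the second alternative.

\smallskip
{\bf Step 3.} \emph{The second alternative of Step 2 implies {\rm(b)}.}

Let $F(t)$ be the mean of $e^{(p-1)\mu t}|Du|^{p-2}u_t$ over $\mathbb S^{N-1}$. Testing $(E_1)$ with functions of $t$, we see that $F'(t)$ is the mean of the right-hand side of $(E_1)$. We have $u(t,\theta)/u(t,\theta_0)\to1$ uniformly in $\theta$. Hence $\sgn F=-\sgn\mu$ near $-\infty$, and $\psi:=|F|^{1/(p-1)}/|\mu|$ satisfies
\begin{equation}\label{psi}
\psi\sim e^{\mu t}u,\qquad\frac{\psi'}{\psi}\sim-\frac{\sgn(\mu)\,|\mu|^n}{p-1}\,\bar s^{\,k}.
\end{equation}
Since $(\log\bar s)'\to\vartheta-\mu$ and $\bar s\to0$, we have $\vartheta\geq\mu$.

If $\vartheta>\mu$, then $\bar s^{\,k}$ is integrable at $-\infty$, so $\psi$ has a finite positive limit. If $\vartheta=\mu$, then $\psi\sim\bar s\to0$, and \eqref{psi} gives $(\psi^{-k})'\to\sgn(\mu)\,k|\mu|^n/(p-1)$. This forces $\mu<0$ and $\psi^{-k}\sim k|\mu|^n|t|/(p-1)$, which completes the proof.
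\end{proof}

\begin{proof}[Proof of Proposition~\ref{rest}]
If $\mu<\vartheta\leq0$, then $C_*=0$ and $b<0$. By \eqref{nondiv}, any function $u(t)$ with $u'=-|b|^{1/k}e^{\beta t}$ solves $(E_1)$. It is positive in $\{t<\log2\}$ after adding a constant, and $G\equiv|b|^{1/k}>0$. So \eqref{om} fails.

Now assume (i) or (ii), and suppose that \eqref{L} holds. Since $q=0$, the functions
\[
e^{\vartheta t_j}\big(u_j(t+t_j,\theta)-u_j(t_j,\theta_j)\big)
\]
solve $(E_1)$, and their gradients are locally bounded uniformly in $j$. As in Lemma~\ref{comp}, a subsequence converges in $C^1_{\rm loc}(\Cyl)$ to a solution $u$, possibly sign-changing. By the definition of $\omega$, this solution satisfies $G\leq L=G(0,\theta_\infty)$ on $\Cyl$. Formulas \eqref{nondiv} hold with $W=G^k$. We apply Lemma~\ref{boch} with $w=u$, for which
\[
g=\log G+\beta t,\qquad R=G^k-(p-1)\mu c.
\]

In case (i), we have $\beta=0$. Near any point where $G=L$, Lemma~\ref{boch} gives $\A g\geq|\II|^2-K|Dg|$ for some constant $K$. By the strong maximum principle and connectedness, $G\equiv L$ on $\Cyl$. Then $\II\equiv0$ and $H\equiv0$, and \eqref{nondiv} yields $(p-1)\mu c=L^k>0$. Thus $\mu>0$ and $u_t=Lc$ is a positive constant. But Lemma~\ref{low}(a), applied to $u_j$, shows that $\min_\theta u(t,\theta)$ is non-increasing in $t$. This is a contradiction.

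In case (ii), we have $C_*^k=b>0$. At $(0,\theta_\infty)$, we have $Dg=\beta\,\partial_t$ and $\A g\leq0$. Consequently, at this point,
\[
g_\nu=\beta c,\qquad|D^\top g|^2=\beta^2(1-c^2),\qquad R_\nu=-(p-1)\mu\beta(1-c^2),\qquad H=L^k-bc>b(1-c).
\]
Lemma~\ref{boch} therefore gives
\[
0\geq H\left(\beta c+\frac{H}{N-1}\right)+(1-c^2)\left(N-2+\beta^2-b\beta\right).
\]
By the lower bound in (ii), $E(c):=\beta c+b(1-c)/(N-1)$ is non-negative on $[-1,1]$. So the first term on the right exceeds $b(1-c)E(c)$, and
\[
0>(1-c)\Big[bE(c)+(1+c)\left(N-2+\beta^2-b\beta\right)\Big].
\]
The bracket is affine in $c$. It is non-negative at $c=-1$, and by the upper bound in (ii) also at $c=1$. This contradiction ends the proof.
\end{proof}

For $0\leq\vartheta\leq\mu$, the bound $|\nabla u|\leq C|x|^{-1-\vartheta}$ is never of the right order at the origin.

\begin{corollary}[\emph{A priori} estimates]\label{bdd}
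Let \eqref{hyp} hold and $0\leq\vartheta\leq\mu$. If $u$ is a positive solution of \eqref{eq} and $\overline{B_{2r_0}(0)}\subset\Omega$, then
\[
u\leq\max_{\partial B_{r_0}(0)}u\ \text{ in }B_{r_0}(0)\setminus\{0\}\qquad\text{and}\qquad\lim_{x\to0}|x||\nabla u(x)|=0.
\]
\end{corollary}

\begin{proof}
We have $C_*=0$, so $G\to0$ by Theorem~\ref{local} or Proposition~\ref{rest}(i). Let $\Phi=e^{-\mu t}$ if $\mu>0$, and $\Phi=-t$ if $\mu=0$. By integration, $u=o(\Phi)$ as $t\to-\infty$. The function $u$ is a subsolution of $(E_0)$, and $\max_{\{t=0\}}u+\varepsilon\Phi$ is a solution. The weak comparison principle gives the first assertion on letting $\varepsilon\to0$. If $\vartheta=0$, the second assertion says that $G\to0$. If $\vartheta>0$, it follows from the first, since only case (c) of Theorem~\ref{class} can occur.
\end{proof}

\begin{corollary}[Hamilton--Jacobi equation]\label{HJ}
Let $1<p<N$ and $m>p$. Every positive $C^1$ solution of $-\Delta_pw=|\nabla w|^m$ in $\R^N\setminus\{0\}$ is radially symmetric.
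\end{corollary}

\begin{proof}
By \cite[Theorem 1.3]{BV}, $w$ extends continuously to the origin and $w\leq w(0)$. We apply Theorem~\ref{global} to $u=1+w(0)-w$, with $q=\sigma=\tau=0$.
\end{proof}

\begin{remark}
{\rm Neither $k>0$ nor $q\geq0$ can be dropped from \eqref{hyp}. Let $\sigma=\tau=0$. The following functions of $x_1$ are positive solutions in $B_3(0)$ whose gradients are arbitrarily large throughout $B_1(0)$.

If $q\geq0$ and $k=0$, take $ae^{\gamma x_1}$ with $\gamma^{q+1}=1/(p-1)$ and let $a\to\infty$. If $q\geq0>k$, then $-\vartheta>1$. Take $a(x_1+T)^{-\vartheta}$ with the appropriate fixed $a>0$, and let $T\to\infty$.

If $q<0<k$, then $n>|q|$. Solve $(p-1)(\log u')'=u^q(u')^n$ with $u(0)=T$ and $u'(0)=\varepsilon T^{|q|/n}$. As long as $u\geq T/2$ and $u'\leq2u'(0)$, the right-hand side is at most $2^{n-q}\varepsilon^n$. For small fixed $\varepsilon$ and large $T$, these two inequalities persist on $[-3,3]$, and $u'\geq u'(0)/2$ there. Now let $T\to\infty$.}
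\end{remark}

\section{Auxiliary results}\label{s3}

We keep the notation of Section~\ref{s2}. We begin with Bochner's formula, written in terms of level sets.

\begin{lemma}\label{boch}
Let $w$ be smooth with $Dw\neq0$ on an open subset of $\Cyl$. Define $\nu$, $c$, $H$ and $\A$ as in Section~{\rm\ref{s2}}, with $w$ in place of $u$. Let $\II$ be the restriction of $D\nu$ to $\nu^\perp$, and set
\[
g:=\log|Dw|,\qquad D^\top g:=Dg-g_\nu\nu,\qquad R:=H+(p-1)g_\nu.
\]
Then $|\II|^2\geq H^2/(N-1)$, $c_\nu=\langle D^\top g,\partial_t\rangle$ and
\[
\A g=R_\nu+Hg_\nu+|\II|^2+(N-2)(1-c^2)-(p-2)|D^\top g|^2.
\]
\end{lemma}

\begin{proof}
The map $D\nu$ takes values in $\nu^\perp$, and $\II=D^2w|_{\nu^\perp}/|Dw|$ is symmetric. Hence $\operatorname{tr}\II=H$ and $\operatorname{tr}\big((D\nu)^2\big)=|\II|^2\geq H^2/(N-1)$. Since $Dg=D^2w\,\nu/|Dw|$, we have $D_\nu\nu=D^\top g$. As $\partial_t$ is parallel, this gives the formula for $c_\nu$. It also gives
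\[
(g_\nu)_\nu=D^2g(\nu,\nu)+|D^\top g|^2.
\]
Commuting covariant derivatives, we obtain
\[
H_\nu=\dv(D_\nu\nu)-\operatorname{tr}\big((D\nu)^2\big)-\mathrm{Ric}(\nu,\nu)=\Delta g-(g_\nu)_\nu-Hg_\nu-|\II|^2-(N-2)(1-c^2).
\]
Adding $(p-1)(g_\nu)_\nu$ to both sides proves the identity.
\end{proof}

\begin{lemma}\label{ineq}
Let $u$ be a positive solution of $(E_\lambda)$ and $\kappa\in\{0,1\}$. Set $g=\log|Du|-\kappa\log u$ and $P=\lambda W+\kappa Y$. There are positive constants $c_0$ and $C$, independent of $u$ and $\lambda$, such that
\[
\A g\geq c_0P^2-C(1+|Dg|^2)\quad\text{on }\{Du\neq0\}.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{boch} with $w=u$ if $\kappa=0$, and with $w=\log u$ if $\kappa=1$. The vector field $\nu$ is the same in both cases. Put $Q:=1+|Dg|$ and $V:=\lambda W-(p-1)\kappa Y$. Since $(\log u)_\nu=Y$, equation \eqref{nondiv} reads
\[
R=V-(p-1)\mu c.
\]
In particular, $|H-V|\leq CQ$. From $\log W=k\vartheta t+(q+\kappa n)\log u+ng$, we get
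\[
W_\nu=W\big[k\vartheta c+(q+\kappa n)Y+ng_\nu\big].
\]
Moreover, $\kappa Y_\nu=\kappa Yg_\nu$ and $|c_\nu|\leq Q$. Therefore
\begin{gather*}
R_\nu\geq(q+\kappa n)\lambda WY-C(P+1)Q,\\
|Hg_\nu|\leq C(P+Q)Q,\qquad|\II|^2\geq\frac{V^2}{2(N-1)}-CQ^2.
\end{gather*}
By Lemma~\ref{boch},
\[
\A g\geq\frac{V^2}{2(N-1)}+(q+\kappa n)\lambda WY-C(PQ+Q^2).
\]
The first two terms on the right add up to at least $2c_0P^2$, for some $c_0>0$. For $\kappa=0$, this holds because $V=P$ and $q\geq0$. For $\kappa=1$, we have $q+n=k>0$, so these terms form a quadratic form in $(\lambda W,Y)$ that is positive on $[0,\infty)^2\setminus\{0\}$. We conclude by Young's inequality.
\end{proof}

The next lemma is the source of the constant $C_*$.

\begin{lemma}\label{ode}
Let $u=u(t)$ be a positive solution of $(E_1)$ on $\Cyl$ such that $I:=\{t\in\R:u'(t)>0\}$ is non-empty. Then $\vartheta<\min\{0,\mu\}$, and
\[
Y\leq|\vartheta|\quad\text{and}\quad G\leq C_*\quad\text{on }I.
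\]
If $Y=|\vartheta|$ at some point of $I$, then $u\equiv U_*$. If $G=C_*$ at some point of $I$, then $u\equiv U_*$ when $q>0$, and $u\equiv U_*+a$ with $a\geq0$ when $q=0$.
\end{lemma}

\begin{proof}
The flux $e^{(p-1)\mu t}|u'|^{p-2}u'$ is non-decreasing, so $I=(t_*,\infty)$ with $t_*\geq-\infty$. If $t_*$ is finite, then $Y(t_*)=G(t_*)=0$. By Lemma~\ref{bern}, $Y$ and $G$ are bounded on $\R$.

On $I$, set $Z:=W/(p-1)>0$. Since $H=0$ and $c=1$ there, \eqref{nondiv} gives
\[
\xi:=(\log s)'=Y+\vartheta,\qquad\zeta:=(\log G)'=Z+\vartheta-\mu.
\]
Using $Y=G/s$ and $W=s^qG^n$, we obtain
\begin{equation}\label{sys}
\xi'=Y'=Y(\zeta-\xi),\qquad\zeta'=Z(q\xi+n\zeta).
\end{equation}

\smallskip
{\bf Claim:} \emph{$\xi\leq0$ on $I$.}

Suppose that $\xi(t_0)>0$ for some $t_0\in I$.

First assume that $\zeta(t_0)\leq0$. Let $J=(t_1,t_0]$ be the largest such subinterval of $I$ on which $\xi>0$. On $J$ we have $\zeta'\geq nZ\zeta$, so $\zeta\exp(-\int nZ)$ is non-decreasing and $\zeta\leq0$. Hence $Y'\leq-Y\xi<0$, which gives $Y\geq Y(t_0)$ and $\xi\geq\xi(t_0)$ on $J$. It follows that $t_1=-\infty$ and $Y(t)\geq Y(t_0)e^{\xi(t_0)(t_0-t)}$ for $t\leq t_0$. This contradicts the boundedness of $Y$.

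Next assume that $\zeta(t_0)>0$. Take $0<\varepsilon<\min\{\xi(t_0),\zeta(t_0)\}$. As long as $\xi>\varepsilon$ and $\zeta>\varepsilon$, it follows from \eqref{sys} and $q+n=k>0$ that
\[
(\xi-\varepsilon)'\geq-Y(\xi-\varepsilon),\qquad(\zeta-\varepsilon)'\geq nZ(\zeta-\varepsilon).
\]
So neither $\xi-\varepsilon$ nor $\zeta-\varepsilon$ can vanish after $t_0$. Then $(\log G)'>\varepsilon$ on $[t_0,\infty)$, which contradicts the boundedness of $G$. The Claim is proved.

\smallskip
The Claim says that $0<Y\leq-\vartheta$ on $I$. In particular, $\vartheta<0$. Since $W=G^kY^{-q}$, we deduce that
\[
(\log G)'\geq\frac{G^k}{(p-1)|\vartheta|^q}-(\mu-\vartheta)\quad\text{on }I.
\]
If the right-hand side were positive at some point, it would increase from then on and $G$ would be unbounded. Thus $0<G^k\leq(p-1)|\vartheta|^q(\mu-\vartheta)$ on $I$. This proves that $\vartheta<\mu$ and $G\leq C_*$.

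If $Y(t_0)=|\vartheta|$, then $\xi$ attains its maximum $0$ at $t_0$, and \eqref{sys} gives $\zeta(t_0)=0$. Regarding \eqref{sys} as a linear homogeneous system for $(\xi,\zeta)$, we get $\xi\equiv\zeta\equiv0$ on $I$. Then $I=\R$, $Y\equiv|\vartheta|$ and $G\equiv C_*$, so $u\equiv U_*$.

If $G(t_0)=C_*$, then $\zeta(t_0)=0$, which means that $Y(t_0)^q=|\vartheta|^q$. For $q>0$, we are in the previous case. For $q=0$, we have $\zeta'=kZ\zeta$, so $\zeta\equiv0$, $G\equiv C_*$ and $I=\R$. Hence $u-U_*$ is a constant, which is non-negative because $U_*\to0$ as $t\to-\infty$.
\end{proof}

Finally, we prove the lower bounds used when $q=0$.

\begin{lemma}\label{low}
Let $q=0$ and $\vartheta\geq0$, and let $u$ be a positive solution of $(E_1)$ in $\{t<\log2\}$.
\begin{itemize}
\item[(a)] If $\mu\geq0$ and $\mu+\vartheta>0$, then $\min_\theta u(t,\theta)$ is non-increasing on $(-\infty,0]$.
\item[(b)] If $\vartheta>0$, then $u\leq\inf_{\{t\leq0\}}u+C$ on $\{t=0\}$.
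\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $t_1\leq0$. For $\varepsilon>0$, let
\[
w(t):=-\varepsilon\int_t^{t_1}\big(1+e^{k\vartheta r}\big)\,dr.
\]
Since $u-w\to\infty$ as $t\to-\infty$, the function $u-w$ attains its minimum over $\{t\leq t_1\}$. Suppose that this happens at a point with $t<t_1$. There $Du=w'\partial_t\neq0$ and $\A u\geq(p-1)w''$. By \eqref{nondiv},
\[
(p-1)\left(\frac{k\vartheta}{2}+\mu\right)e^{k\vartheta t}\leq(p-1)\left(\frac{w''}{w'}+\mu\right)\leq e^{k\vartheta t}(w')^k\leq(2\varepsilon)^ke^{k\vartheta t}.
\]
This is false for small $\varepsilon$. Hence $u\geq\min_\theta u(t_1,\theta)+w$ for $t\leq t_1$, and we let $\varepsilon\to0$.

(b) Let $v:=u-\inf_{\{t\leq0\}}u$ and $M:=\max_{\{t=0\}}v$. By Lemma~\ref{bern}, $|Dv|\leq C$ for $-1\leq t\leq0$. So $M\leq C$ if $v$ vanishes somewhere on $\{t=0\}$. By (a), this is always the case when $\mu\geq0$.

Otherwise, $\mu<0$ and $v\not\equiv0$. We apply the Harnack inequality in $\{t<0\}$ to the positive solutions $v+\varepsilon$ and let $\varepsilon\to0$. This shows that $v>0$ in $\{t\leq0\}$. Since $\inf_{\{t\leq0\}}v=0$, it also shows that $\max_\theta v(t_i,\theta)\to0$ along some sequence $t_i\to-\infty$.

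Now $v$ is a subsolution of $(E_0)$, and $\varepsilon+Me^{-\mu t}$ is a solution. Comparing them on $\{t_i\leq t\leq0\}$, and letting $i\to\infty$ and then $\varepsilon\to0$, we get $v\leq Me^{-\mu t}$ for $t\leq0$. At $t=-1$, this gives $M-C\leq Me^{\mu}$. Hence $M\leq C/(1-e^\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} M.-F. Bidaut-V\'eron, \emph{Liouville results and asymptotics of solutions of a quasilinear elliptic equation with supercritical source gradient term}, Adv. Nonlinear Stud. 21 (2021), 57--76; arXiv:2008.10220.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro and L. V\'eron, \emph{Local and global properties of solutions of quasilinear Hamilton--Jacobi equations}, J. Funct. Anal. 267 (2014), 3294--3331.

\bibitem{ChC} T.-Y. Chang and F. C. C\^irstea, \emph{Singular solutions for divergence-form elliptic equations involving regular variation theory: existence and classification}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017); arXiv:1602.03612.

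\bibitem{CC1} J. Ching and F. C. C\^irstea, \emph{Existence and classification of singular solutions to nonlinear elliptic equations with a gradient term}, Anal. PDE 8 (2015), 1931--1962.

\bibitem{CC2} J. Ching and F. C. C\^irstea, \emph{Gradient estimates for nonlinear elliptic equations with a gradient-dependent nonlinearity}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020); arXiv:1802.00109.

\bibitem{CF1} F. C. C\^irstea and M. F\u arc\u a\c seanu, \emph{Sharp existence and classification results for nonlinear elliptic equations in $\R^N\setminus\{0\}$ with Hardy potential}, J. Differential Equations 292 (2021), 461--500.

\bibitem{CF2} F. C. C\^irstea and M. F\u arc\u a\c seanu, \emph{Elliptic equations with Hardy potentials and gradient-dependent absorption: existence and refined asymptotics}, preprint (2026), arXiv:2603.23771.

\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

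\bibitem{FPS} R. Filippucci, P. Pucci and Ph. Souplet, \emph{A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton--Jacobi equations}, Comm. Partial Differential Equations 45 (2020); arXiv:1906.05161.

\bibitem{FV} A. Friedman and L. V\'eron, \emph{Singular solutions of some quasilinear elliptic equations}, Arch. Rational Mech. Anal. 96 (1986), 359--387.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Lions} P.-L. Lions, \emph{Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre}, J. Analyse Math. 45 (1985), 234--254.

\bibitem{Nguyen} P.-T. Nguyen, \emph{Isolated singularities of positive solutions of elliptic equations with weighted gradient term}, Anal. PDE 9 (2016), 1671--1692.

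\bibitem{PV} A. Porretta and L. V\'eron, \emph{Symmetry of large solutions of nonlinear elliptic equations in a ball}, J. Funct. Anal. 236 (2006), 581--591.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\end{thebibliography}

\end{document}
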